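\documentclass{article}
\usepackage{amsmath, amssymb}
\def\qed{\ensuremath{\Box}}
\newcommand{\E}{\mathbb{E}}
\newenvironment{proof}{\smallskip\par\noindent\textit{Proof. }}{\hfill\qed\medskip\par}
\newcommand{\step}[1]{\medskip\par\noindent\textbf{#1: }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\begin{document}

\title{The Erd\H os--Ne\v set\v ril conjecture for list colouring\\ of graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge colouring is strong if each colour class is an induced matching. Erd\H os and Ne\v set\v ril conjectured that a graph of maximum degree $\Delta$ has a strong edge colouring with $\Delta^2+\lfloor\Delta/2\rfloor^2$ colours, and Cheng and Wang [arXiv:2612.29989] recently proved this for $\Delta\geq1275$. We prove the list version for all sufficiently large $\Delta$: a strong edge colouring can be chosen from arbitrary lists of that size. The bound is tight for both parities of $\Delta$. The proof combines a density inequality of Cheng and Wang with a new sufficient condition for choosability, valid for general graphs. We also show that $1.52\Delta^2$ colours suffice for ordinary strong edge colouring at every degree for which the conjecture is open.
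\end{abstract}

\section{Introduction}

Two distinct edges of a graph $G$ \emph{conflict} if they share an end or are joined by a third edge. A \emph{strong edge colouring} gives different colours to conflicting edges, and the \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colours in such a colouring. The \emph{strong list chromatic index} $ch'_s(G)$ is the least $k$ such that a strong edge colouring can be chosen from any lists of $k$ colours assigned to the edges. Put
\[ f(\Delta)=\Delta^2+\lfloor\Delta/2\rfloor^2 . \]
Erd\H os and Ne\v set\v ril conjectured in 1985 that $\chi'_s(G)\leq f(\Delta)$ when $G$ has maximum degree $\Delta$ (see~\cite{Faudree}).

Sparse graphs need far fewer colours. For instance, Basavaraju and Francis~\cite{BF} showed that $3\Delta$ suffice for chordless graphs. For general graphs and large $\Delta$, Molloy and Reed~\cite{MR} lowered the coefficient of $\Delta^2$ from the trivial $2$ to $1.998$. Later improvements include $1.835$~\cite{BPP}, $1.772$~\cite{HJK} and $1.73$~\cite{Davey}. Cheng and Wang~\cite{CW} have now proved the conjecture for $\Delta\geq1275$, and a proof for large $\Delta$ has also been announced by Garcia, Lidick\'y and Methuku (see~\cite{LWS}). The conjecture holds for $\Delta\leq4$ (see~\cite{LWS} and the references there). For $\Delta=5$ and $\Delta=6$ the best bounds have been $37$ and $57$ (see~\cite{Wang6}).

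Less is known with lists. The parameter $ch'_s$ can exceed $\chi'_s$~\cite{LMSS}. The bound $ch'_s(G)\leq f(\Delta)$ has been proved for $\Delta=3$~\cite{LMSS} and $\Delta=4$~\cite{Subquartic}, but as far as we know it was open for large $\Delta$, even asymptotically. We settle this case.

\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ such that every graph $G$ with maximum degree $\Delta\geq\Delta_0$ satisfies $ch'_s(G)\leq f(\Delta)$.
\end{theorem}

The proof in~\cite{CW} sets aside about $1.2\Delta$ colours, colours almost all edges with the others, and finishes with the colours set aside. This is not possible with lists, since there may be no set of colours that meets every list without containing most of some list. We use instead a random partial colouring that gives a large weight to each uncoloured vertex. In it, almost every vertex has linearly many available colours, and these let us finish (Lemma~\ref{lem:choose}). We then need to show that an approximate blow-up of a $5$-cycle can be coloured last, from arbitrary lists (Lemma~\ref{lem:extend}).

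The link between these two lemmas is a computer-assisted inequality from~\cite{CW}, which we quote. The reciprocal weights and the double counting of colour transfers also come from~\cite{CW}, and the last step there likewise uses pairs of edges and Hall's theorem. Reed's bound on the fractional chromatic number~\cite{MRbook} is an earlier argument of this kind.

Blow-ups of the $5$-cycle show that Theorem~\ref{thm:main} is tight. In the last section we obtain a bound below $1.52\Delta^2$ on $\chi'_s$ for every $\Delta\geq5$. It equals $36$ for $\Delta=5$ and $52$ for $\Delta=6$.

\section{Preliminaries}

Graphs are finite and simple. We write $||G||$ for the number of edges of $G$ and $N(v)$ for the neighbourhood of $v$. For an edge $e=uv$, let $V_e=N(u)\cup N(v)$ and let $N_e$ be the number of edges that meet $V_e$. These are $e$ and the edges conflicting with it. If $G$ has maximum degree at most $\Delta$, then
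\begin{equation}\label{eq:Ne}
N_e\leq2\Delta^2-||G[V_e]||\qquad\text{and}\qquad N_e\leq2\Delta^2-2\Delta+1 .
\end{equation}
Such a graph is an induced subgraph of a $\Delta$-regular graph, so it suffices to colour regular graphs.

We use two standard forms of the Local Lemma~\cite{MRbook}. Finitely many events can all be avoided in either of the following situations.
\begin{itemize}
\item[(L1)] Each event has a set of at most $m$ neighbouring events, its probability is at most $p$ conditional on avoiding any collection of non-neighbours, and $4p(m+1)\leq1$.
\item[(L2)] The events are determined by independent variables, and for each event the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$.
\end{itemize}

\begin{observation}\label{obs:chernoff}
Let $X$ be a random subset of a finite set. Suppose that $\Pr(T\subseteq X)\leq\prod_{y\in T}p_y$ for every $T$, where $\sum_yp_y\leq\mu$. Then $\E(1+t)^{|X|}\leq e^{t\mu}$, and hence $\Pr(|X|\geq(1+t)\mu)\leq e^{-t^2\mu/3}$, for $0<t\leq1$.
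\end{observation}

A \emph{$t$-near-clique} is a set of vertices each of which is non-adjacent to at most $t$ others in the set. The next two propositions are proved in the appendix. The first is a version of an argument of Kleitman and Winston~\cite{KW}.

\begin{proposition}\label{pro:container}
Let $\varepsilon>0$ and let $Y$ be a set of at most $2k$ vertices of a graph. There is a family of at most $(2k+1)^{2/\varepsilon}$ subsets of $Y$, all $\varepsilon k$-near-cliques, with the following property. If $T\subseteq Y$ contains $b$ non-adjacent pairs and $a>0$, then some member $A$ satisfies $|T\setminus A|\leq 2b/a+2(a+1)/\varepsilon$.
\end{proposition}

A \emph{blow-up} in a graph consists of disjoint nonempty vertex sets $U_0,\ldots,U_4$ such that every vertex of $U_i$ is adjacent to every vertex of $U_{i+1}$. Indices are taken modulo $5$, and further edges are allowed. We identify a blow-up with the union of its parts. If the maximum degree is at most $D$, the following proposition applies to the numbers $n_i=|U_i|$.

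\begin{proposition}\label{pro:five}
Let $n_0,\ldots,n_4$ satisfy $r_i:=D-n_{i-1}-n_{i+1}\geq0$ for all $i$. Put $n=\sum n_i$, $r=\sum r_i=5D-2n$ and $h=\sum(n_i-D/2)(n_{i+1}-D/2)$. Then $h\geq0$,
\[ \sum n_in_{i+1}=Dn-\tfrac54D^2+h\qquad\text{and}\qquad\sum n_ir_i=\tfrac12rD-2h . \]
If $n>2.47D$, then $r<0.06D$ and $0.47D<n_i<0.53D$ for all $i$.
\end{proposition}

Now let $S$ be a nonempty set of edges of a $\Delta$-regular graph, and put
\[ Q(S)=\sum_{e\in S}\frac1{\frac52\Delta^2-N_e}. \]
A \emph{pentagon} is an ordered induced cycle $(w_0,\ldots,w_4)$ with all five edges in $S$. Its $i$th \emph{part} consists of the vertices whose only neighbours on the cycle are $w_{i-1}$ and $w_{i+1}$, and whose edges to both lie in $S$. The parts are disjoint and the $i$th contains $w_i$. The \emph{size} of a pentagon is the total size of its parts. Let $P$ be the number of pentagons divided by $2|S|\Delta^3$, and let $R$ be the sum of their sizes divided by $2|S|\Delta^4$. Let $Z$ be four times the number of unordered non-conflicting pairs in $S$, divided by $|S|\Delta^2$.

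\begin{theorem}[Cheng and Wang~{\cite[Section 3]{CW}}]\label{thm:CW}
There is $\delta_0>0$ with the following property. Let $G$ be $\Delta$-regular, $\Delta\geq1275$, and let $S$ be a set of edges each of which conflicts with at least $f(\Delta)$ edges of $G$. If $0.49\Delta^2\leq|S|\leq1.25\Delta^2$, $Q(S)\geq1-\delta_0$ and $Z\leq\delta_0$, then $R\geq2.415P+0.008$.
\end{theorem}

We explain how this is read off from~\cite{CW}. Inequality (3.1) and Lemma~3.1 there give
\[ \alpha\,(Q(S)-1)\leq-\beta+6.5Z+\xi\,(R-2.415P). \]
Here $0<\alpha<1.2$ and, according to the size of $S$, the pair $(\beta,\xi)$ may be taken to be $(0.002,0)$, $(0.0025,0.12)$ or $(0.0036,0.43)$. The stated form follows because $0.0036/0.43>0.008$. The inequality concerns densities of configurations on at most six vertices in $(G,S)$. It is formulated in~\cite{CW} for subsets of a colour-critical set of edges, and we have written out the degree condition that criticality supplies. It is our only computer-assisted ingredient, and we have not repeated its verification.

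\section{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{A condition for choosability}

\begin{lemma}\label{lem:choose}
Let $0<\varepsilon\leq1/10$ and let $k$ be sufficiently large in terms of $\varepsilon$. Let $H$ be a graph in which $s(v):=2k-d_H(v)\geq\varepsilon k$ for every vertex $v$. If $\sum_{v\in A}1/s(v)\leq1-\varepsilon$ for every $\varepsilon k$-near-clique $A$, then $H$ is $k$-choosable.
\end{lemma}
\begin{proof}
Fix lists $L(v)$ of size $k$, and put
\[ C=\frac{400}{\varepsilon^4},\qquad\varphi=\frac{\varepsilon^2}{300C},\qquad\theta=\frac{\varepsilon\varphi}{800},\qquad\lambda=\frac{\varepsilon\theta}{C},\qquad x=\lambda k . \]
Choose a proper partial $L$-colouring $\sigma$ with probability proportional to its \emph{weight} $x^u$, where $u$ is the number of uncoloured vertices. A colour of $L(v)$ is \emph{available} at $v$ if no neighbour of $v$ has it.

Fix an integer $J$, depending only on $\varepsilon$, with $2(1-\varepsilon/2)^J\leq C\lambda$. Put $g_J=2k$ and $g_j=\max\{Cx,(1-\varepsilon/2)g_{j+1}\}$ for $j<J$, so that $g_0=Cx$. Fix a vertex $z$. A \emph{restriction of order $j$} is an event of positive probability that prescribes the state of every vertex at distance more than $J+1$ from $z$, prescribes the entire colour classes of at most $j$ colours, and requires the vertices of some set $W$ to be uncoloured.

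\step{Uncoloured vertices are rare}
We claim that for $0\leq j\leq J$, conditional on any restriction of order $j$, every $v\notin W$ within distance $j+1$ of $z$ satisfies
\begin{equation}\label{eq:claim}
\gamma:=s(v)\Pr(v\text{ is uncoloured})\leq g_j .
\end{equation}
This is trivial for $j=J$. Let $j<J$, assume the claim for $j+1$, and write $g=g_{j+1}$. We may assume that $v$ is in none of the prescribed classes. If $v$ is uncoloured, let $T=\emptyset$. If $v$ has colour $c$, let $Y$ be the set of $y\in N(v)\setminus W$ such that $c\in L(y)$ and $v$ is the only neighbour of $y$ with colour $c$, and let $T$ be the set of uncoloured vertices in $Y$. All recolourings below respect the restriction.

Suppose that $v$ is uncoloured. Among the unprescribed colours of $L(v)$, let $a_0$ appear on no neighbour of $v$ and $a_1$ on exactly one. Counting neighbours gives $2a_0+a_1\geq s(v)-2J$. Set $a_0=a_1=0$ when $v$ is coloured. Giving $v$ a colour of the first kind is an injective operation that divides the weight by $x$, so $\E a_0\leq x$. Transferring a colour of the second kind from its holder $y$ to $v$ preserves the weight. It is a bijection onto the pairs consisting of a colouring and a vertex $y\in T$, so $\E a_1=\E|T|$. Therefore
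\begin{equation}\label{eq:transfer}
\gamma\leq\E|T|+2x+2J .
\end{equation}

Let $b$ be the number of non-adjacent pairs in $T$. Given such a pair, we can give both its vertices the colour of $v$ and uncolour $v$. This divides the weight by $x$. Each resulting colouring arises in at most $k$ ways, because the colour determines the pair. Thus
\begin{equation}\label{eq:pairs}
\E b\leq xk\Pr(v\text{ is uncoloured})\leq x\gamma/\varepsilon .
\end{equation}

Now condition further on the colour of $v$ and on the entire class of that colour. This is a restriction of order $j+1$, and it determines $Y$. Adding vertices to $W$ one at a time and using the induction hypothesis, we see that any $Y'\subseteq Y$ is entirely uncoloured with probability at most $\prod_{y\in Y'}g/s(y)$. Each set $A$ in the family given by Proposition~\ref{pro:container} has $\sum_{y\in A}g/s(y)\leq(1-\varepsilon)g$. Apply Observation~\ref{obs:chernoff} with $t=k^{-1/4}$. As $g\geq C\lambda k$, with probability $1-o(1)$ every $A$ in the family has at most $(1-\varepsilon+o(1))g$ uncoloured vertices. We also have $|T|\leq2k=O(g)$ always.

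Take $a=\varepsilon^2g/20$ in Proposition~\ref{pro:container} and average over the further conditioning. By (\ref{eq:pairs}) and $g\geq Cx$,
\[ \E|T|\leq(1-\varepsilon+o(1))g+\frac{2x\gamma}{\varepsilon a}+\frac{2(a+1)}\varepsilon\leq(1-0.9\varepsilon+o(1))g+\frac{\varepsilon\gamma}{10}. \]
Since $2x\leq\varepsilon g/20$, (\ref{eq:transfer}) gives $(1-\varepsilon/10)\gamma\leq(1-0.8\varepsilon)g$. Hence $\gamma\leq(1-\varepsilon/2)g\leq g_j$, which proves (\ref{eq:claim}).

\step{Most vertices have many available colours}
Call a vertex \emph{poor} if fewer than $\varphi k$ colours are available at it. Condition on any state of the vertices at distance more than $J+1$ from $z$. By (\ref{eq:claim}) with $j=0$, a set $Y'\subseteq N(z)$ is entirely uncoloured with probability at most $\theta^{|Y'|}$. So the probability that $z$ has more than $4\theta k$ uncoloured neighbours is $e^{-\Omega(k)}$.

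Let $m=\lceil\ln^2k\rceil$ and let $Y'\subseteq N(z)$ have size $m$. If all its vertices are poor and we uncolour them, each has at most $\varphi k+m$ available colours afterwards. Summing the weights of the colourings that lead to a given outcome, we find that all vertices of $Y'$ are poor with probability at most
\[ \Big(1+\frac{\varphi k+m}{x}\Big)^m\theta^m\leq\Big(\frac{3\varphi\theta}{\lambda}\Big)^m=\Big(\frac\varepsilon{100}\Big)^m . \]
By Markov's inequality for the number of such sets, the probability that $z$ has more than $\varepsilon k/10$ poor neighbours is at most $4^{-m}$.

Both events are determined by the vertices within distance $2$ of $z$, and at most $k^{O(J)}$ vertices are within distance $J+3$ of $z$. By (L1), there is a partial colouring $\sigma$ in which every vertex has at most $4\theta k$ uncoloured neighbours and at most $\varepsilon k/10$ poor neighbours.

\step{Completing the colouring}
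Fix this $\sigma$. Each uncoloured vertex $v$ independently makes a random proposal, with all choices uniform. If $v$ is not poor, it proposes an available colour for itself. If $v$ is poor, then at least $\varepsilon k-2\varphi k$ colours of $L(v)$ appear on exactly one neighbour, and at least $\varepsilon k/2$ of these neighbours are not poor. In this case $v$ selects one such neighbour $y$, proposes $\sigma(y)$ for itself, and proposes for $y$ an available colour other than $\sigma(y)$.

Two proposals \emph{clash} if they select the same neighbour or propose the same colour for adjacent vertices. If there is no clash, carrying out all the proposals gives a proper $L$-colouring of $H$.

An uncoloured vertex proposes a given colour for itself with probability at most $1/(\varphi k)$. The expected number of times a coloured vertex is selected is at most $8\theta/\varepsilon$. So the expected number of times a given colour is proposed within a given neighbourhood is at most
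\[ \frac{4\theta k}{\varphi k}+2k\cdot\frac{8\theta}\varepsilon\cdot\frac2{\varphi k}\leq\frac{36\theta}{\varepsilon\varphi}. \]
A proposal affects at most two vertices. The probabilities of the clashes involving a given $v$ therefore sum to at most $8\theta/\varepsilon+72\theta/(\varepsilon\varphi)\leq1/10$. By (L2), all clashes can be avoided.
\end{proof}

\noindent\textbf{Finding a blow-up}

\medskip
From now on $\delta>0$ is a sufficiently small constant and $\Delta$ is sufficiently large in terms of $\delta$. The constants in $O(\cdot)$ are absolute. A \emph{missing pair} of a pentagon is a pair of non-adjacent vertices in consecutive parts.

\begin{lemma}\label{lem:find}
Let $G$ be $\Delta$-regular and let $S\subseteq E(G)$ satisfy $Q(S)\geq1-\delta$. Suppose that each edge of $S$ conflicts with at least $f(\Delta)$ edges of $G$, and with all but at most $\delta\Delta^2$ of the other edges of $S$. Then $|S|\geq0.49\Delta^2$, and some subset of $S$ has a pentagon of size more than $2.473\Delta$ with $O(\delta\Delta^2)$ missing pairs. If the edges of $S$ pairwise conflict, it has no missing pair.
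\end{lemma}
\begin{proof}
Every term of $Q(S)$ lies between $(0.8-o(1))/\Delta^2$ and $2/\Delta^2$. Thus $|S|\geq0.49\Delta^2$, and if $|S|>1.25\Delta^2$ we may replace $S$ by a subset of size $\lfloor1.25\Delta^2\rfloor$. As $Z\leq2\delta$, Theorem~\ref{thm:CW} gives
\begin{equation}\label{eq:mean}
(\rho-2.415)P\geq0.008,
\end{equation}
where $\rho=R/P$, so that $\rho\Delta$ is the mean size of a pentagon. Parts $i-1$ and $i+1$ lie in $N(w_i)$, so Proposition~\ref{pro:five} applies to the part sizes with $D=\Delta$. In particular, every pentagon has size at most $2.5\Delta$, and $P>0.09$.

Suppose that $x$ in part $i$ and $y$ in part $i+1$ form a missing pair. Then $xw_{i-1}$ and $yw_{i+2}$ are non-conflicting edges of $S$, which proves the last assertion. Given these two edges, there are $O(\Delta^3)$ choices for the pentagon. Hence the mean number of missing pairs of a pentagon is $O(\delta\Delta^2)$.

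We next bound $P$ from above. Let $e=w_0w_1$ be an oriented edge of $S$, and let $t(e)$ count the pentagons starting with it. The vertex $w_3$ lies outside $V_e$. If it has $d$ neighbours in $V_e$, there are at most $d^2/4\leq d\Delta/4$ choices for $(w_2,w_4)$, since these come from the disjoint sets $N(w_1)\setminus N(w_0)$ and $N(w_0)\setminus N(w_1)$. At most $2\Delta^2-2||G[V_e]||$ edges leave $V_e$, so
\[ t(e)\leq\tfrac12\Delta\big(\Delta^2-||G[V_e]||\big). \]
The set $V_e$ contains four consecutive parts of any pentagon starting with $e$. Averaging over rotations and using Proposition~\ref{pro:five}, we see that the mean of $||G[V_{w_0w_1}]||$ over all pentagons is at least $\frac35(\rho-\frac54)\Delta^2-O(\delta\Delta^2)$. The sum of $1/t(w_0w_1)$ over all pentagons is at most $2|S|$. By convexity, $P\Delta^3$ is at most the mean of $t(w_0w_1)$, and so
\[ P\leq0.875-0.3\rho+O(\delta). \]
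For $2.415\leq\rho\leq2.474$ we have $(\rho-2.415)(0.875-0.3\rho)<0.0079$. Therefore (\ref{eq:mean}) gives $\rho>2.474$. At least $1/27$ of the pentagons then have size more than $2.473\Delta$, and one of these has $O(\delta\Delta^2)$ missing pairs.
\end{proof}

\noindent\textbf{Colouring a blow-up last}

\medskip
In a graph of maximum degree at most $D$, call a blow-up \emph{maximal} if no larger blow-up contains all but at most $0.05D$ of its vertices. The edges between consecutive parts are its \emph{inner} edges.

\begin{lemma}\label{lem:extend}
Let $G$ be $\Delta$-regular, with a list of $f(\Delta)$ colours on each edge. Let $G'$ be obtained from $G$ by adding a set $\Phi$ of edges, and suppose that $G'$ has maximum degree at most $D$. Let $U$ be a maximal blow-up in $G'$ with $|U|>2.47D$. Assume that either
\begin{itemize}
\item[(a)] $\Phi=\emptyset$ and $D=\Delta$, or
\item[(b)] $D=(1+\sqrt\delta)\Delta$, and $\Phi$ contains a matching of at least $\Delta/1000$ inner edges.
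\end{itemize}
Then any partial strong edge colouring of $G$ from the lists, in which no edge meeting $U$ is coloured, extends to all the edges of $G$ that meet $U$.
\end{lemma}
\begin{proof}
Adjacency is taken in $G'$. We give the edges of $\Phi$ arbitrary lists of size $f(\Delta)$ and colour those meeting $U$ as well. Their colours are discarded at the end. We use the notation of Proposition~\ref{pro:five}.

An edge meeting $U$ that is not inner is a \emph{chord} if both its ends are in $U$, and \emph{outer} otherwise. Let there be $E$ inner edges and $\nu$ chords. For $y\notin U$, let $d_i(y)=|N(y)\cap U_i|$ and $d(y)=\sum_id_i(y)$. Put $I=2\nu+\sum_yd(y)$. There are $E+I-\nu$ edges to colour. A vertex of $U_i$ is on at most $r_i<0.06D$ edges that are not inner, so
\begin{equation}\label{eq:EI}
I\leq\tfrac12rD-2h<0.03D^2\qquad\text{and}\qquad E+I\leq\tfrac54D^2-h .
\end{equation}
In case (a), both weak inequalities are equalities.

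For $x\in U$, put $\ell(x)=\sum_{y\in N(x)\setminus U}(D-d(y))$. The \emph{loss} of an inner edge $xx'$ is $\ell(x)+\ell(x')$. It is at most $rD$, and it bounds the number of coloured edges conflicting with $xx'$. Delete from each list the colours of the conflicting coloured edges. An inner edge keeps at least $1.18D^2$ colours. Any other edge meeting $U$ loses at most $1.06D^2$ colours and so keeps at least $0.18D^2$.

\step{A sufficient condition}
A \emph{pairing} $M$ is a set of at most $0.04D^2$ disjoint pairs of edges meeting $U$, such that each pair contains an inner edge, and the two edges of a pair are disjoint and joined by no edge of $G$. Let $\pi$ be a probability distribution on the unpaired inner edges that gives each edge probability at most $1/(rD)$, this condition being void if $r=0$. Let $\bar\ell$ be the mean loss under $\pi$. We claim that the colouring extends if
\begin{equation}\label{eq:goal}
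\Lambda:=|M|+\nu-\bar\ell\ \geq\ E+I-f(\Delta).
\end{equation}

Put $\tau=f(\Delta)-(E+I-\nu-|M|)$, so that (\ref{eq:goal}) says $\bar\ell\leq\tau$. While some uncoloured pair of $M$ has a common colour in its lists, give that colour to both edges and delete it from all other lists. Suppose that this stops after $j$ pairs. We show that the remaining lists have distinct representatives, by checking Hall's condition for a nonempty set $T$ of remaining edges.

If $T$ contains a pair of $M$, the two lists are disjoint. Their union has at least $1.36D^2-2j\geq|T|$ colours. If $T$ contains no inner edge, then $|T|\leq I\leq0.18D^2-j$, and a single list suffices. Otherwise let $B$ be the least loss of an inner edge of $T$. If $B>\tau$, then by Markov's inequality the edges of loss less than $B$ have total probability at least $(B-\tau)/B$. As $B\leq rD$, at least $B-\tau$ unpaired edges lie outside $T$. This statement also holds trivially if $B\leq\tau$. Since $T$ contains at most one edge of each pair,
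\[ |T|\leq(f(\Delta)-\tau)-j-(B-\tau)=f(\Delta)-B-j . \]
An edge of loss $B$ has at least this many colours left. This proves the claim.

\step{Private vertices}
Call $y\notin U$ \emph{heavy} if $d_{i-1}(y)$ and $d_{i+1}(y)$ both exceed $0.33D$ for some $i$, and fix one such $i$ as its \emph{type}. By (\ref{eq:EI}), there are fewer than $0.046D$ heavy vertices. Let $Y$ be a set of heavy vertices of type $i$. At least $|Y|$ vertices of $U_{i-1}\cup U_{i+1}$ have a non-neighbour in $Y$, since otherwise deleting them and adding $Y$ to $U_i$ would contradict maximality. By Hall's theorem, each heavy $y$ of type $i$ can be given a \emph{private} non-neighbour $p(y)\in U_{i-1}\cup U_{i+1}$, with distinct choices for vertices of the same type.

\step{The distribution $\pi$}
For each $i$, divide a circle of length $1$ into $n_i$ equal arcs, labelled by $U_i$ in random order. Choose a point $t$ uniformly on the circle, and $t'$ uniformly in $[t,t+0.1]$. The $U_i$-label of $t$ and the $U_{i+1}$-label of $t'$ form a random inner edge. For fixed labellings, call its distribution $\pi_i$. Both ends are uniformly distributed in their parts, and each edge has probability at most $10/(n_in_{i+1})<46/D^2$. Call an edge \emph{reserved} if it is in the support of some $\pi_i$. Reserved edges will never be paired.

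The reserved edges from a vertex to a neighbouring part $U_i$ lead to a uniformly random subset of $U_i$ of size $n_i/10+O(1)$. By the hypergeometric tail bound, we can choose the labellings so that in each of polynomially many specified stars of inner edges, at most a tenth of the edges plus $o(D)$ are reserved. The stars used below are determined by an outer edge, a centre and the private vertices, so we may assume this for all of them.

Let $\pi=\sum c_i\pi_i$, where $c_i=1-2(n_{i+2}+n_{i+4})/n$. Then $0<c_i<1/4$, $\sum c_i=1$ and $c_{i-1}+c_i=2n_i/n$. Every edge has probability less than $12/D^2\leq1/(rD)$, and every vertex of $U$ is an end of the random edge with probability $2/n$. Thus
\begin{equation}\label{eq:loss}
\bar\ell=\frac2n\sum_{y\notin U}d(y)(D-d(y))\leq0.81\sum_{y\notin U}d(y)\Big(1-\frac{d(y)}D\Big).
\end{equation}

\step{The pairing}
In case (b), we may assume that $\Phi$ contains a matching of $\lceil\Delta/5000\rceil$ edges $xx'$ with $x\in U_0$ and $x'\in U_1$. For each of these, choose $\lfloor\Delta/1000\rfloor$ disjoint pairs $\{xa,x'b\}$ of unreserved edges, with $a\in U_4$ and $b\in U_2$, such that none of $ax'$, $bx$, $ab$ is an edge. This can be done greedily, since each vertex is on fewer than $0.06D$ chords. We get between $10^{-7}D^2$ and $10^{-6}D^2$ pairs, using at most $D/1000$ edges at any vertex. In case (a) we skip this step.

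A \emph{partner} of an outer edge $xy$, with $x\in U_i$, is an unreserved edge between $U_{i+2}$ and $U_{i+3}$ with neither end adjacent to $x$ or $y$. For each $y\notin U$, writing $t=d(y)/D$, we shall pair at least
\[ m(y)=\big(0.81\,t(1-t)+0.001\,t\big)D \]
outer edges at $y$ with partners. Note that $m(y)\leq d(y)$ and $m(y)<0.21D$. We treat the vertices in three rounds. In the last two, $j$ is an index maximizing $d_j(y)$.

\begin{enumerate}
\item Let $y$ be heavy. By symmetry, say that it has type $1$ and $p(y)\in U_2$. It has at least $0.27D$ neighbours $a\in U_0$ that are not adjacent to $p(y)$. For each such $a$, at least
\[ \big(0.47-(t-0.66)-0.06-0.046\big)D=(1.024-t)D \]
vertices $b\in U_3$ are adjacent to neither $y$ nor $a$ and are not private. At least $(0.9(1.024-t)-0.002)D>m(y)+1$ of the edges $p(y)b$ are unreserved and were not used for case (b). These are partners of $ay$, so we can greedily form $\lceil m(y)\rceil$ pairs. Different heavy vertices use different partners. Indeed, $b$ is not private, and heavy vertices of different types with the same private vertex use edges going from it to different parts.

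\item Let $y$ be not heavy, with $d_j(y)>0.24D$ and $t>0.66$. Both $d_{j+2}(y)$ and $d_{j+3}(y)$ are at most $0.33D$. So each edge from $y$ to $U_j$ has at least $(0.9\cdot0.08\cdot0.14-o(1))D^2>0.01D^2$ partners. For $t>0.66$ we have $m(y)\leq0.28\,d(y)$. Hence fewer than $0.009D^2$ pairs are needed up to the end of this round, and we can greedily form $\lceil m(y)\rceil$ pairs at $y$.

\item If $d_j(y)\leq0.24D$, every outer edge at $y$ has at least $(0.9\cdot0.17\cdot0.23-o(1))D^2$ partners. We pair all these edges. In the remaining case, $d_j(y)>0.24D$ and $t\leq0.66$, and we pair all the edges from $y$ to $U_j$. To count their partners, let $\alpha D\geq\beta D$ be the numbers $d_{j+2}(y)$ and $d_{j+3}(y)$. Then $2\alpha+\beta\leq0.66$, which gives $(0.41-\alpha)(0.47-\beta)\geq0.08\cdot0.47$. So there are at least $(0.9\cdot0.08\cdot0.47-o(1))D^2$ partners. Both counts exceed $0.033D^2$, which is more than the total number of pairs, and the greedy choice succeeds.
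\end{enumerate}

By (\ref{eq:loss}), this pairing has $\Lambda\geq I/2000$. In case (b) it also has $\Lambda\geq10^{-7}D^2$, while $E+I-f(\Delta)=O(\sqrt\delta D^2)$ or is negative, so (\ref{eq:goal}) holds. In case (a) with $\Delta$ even, $E+I\leq f(\Delta)$ and again (\ref{eq:goal}) holds.

\step{Odd degrees}
We are left with case (a) and odd $\Delta$. Now $r=5\Delta-2n$ is odd, and (\ref{eq:goal}) reads
\begin{equation}\label{eq:odd}
\Lambda\geq\Delta/2-1/4-h .
\end{equation}
Since $I\geq0.47r\Delta$, we are done if $r\geq3000$. So let $r<3000$. Then $n_i=\Delta/2+O(1)$, $h=O(1)$ and $I=r\Delta/2-2h$. There are $O(1)$ heavy vertices and $O(1)$ chords at each vertex. Any convex combination of the $\pi_i$ is now permitted as $\pi$.

If $r=1$, say $r_0=1$, then $E=f(\Delta)$. Chords and outer edges meet $U$ only in $U_0$, so we can pair them all with unreserved edges between $U_2$ and $U_3$. With $\pi=\pi_2$ we have $\bar\ell=0$ and $\Lambda=I$, which gives (\ref{eq:goal}).

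For $r\geq3$ we choose the pairing again. If $y$ has more than $0.49\Delta$ neighbours in each of two non-consecutive parts, the construction of the first round gives $(0.9\cdot0.48-o(1))\Delta>0.43\Delta$ pairs at $y$. We treat these vertices first. If any other $y$ has more than $0.49\Delta$ neighbours in some part, we pair all its edges to one such part. Otherwise we pair all its outer edges. Each of these edges has $\Omega(\Delta^2)$ partners and there are only $O(\Delta)$ pairs, so this is possible. At least $\min\{d(y),0.43\Delta\}$ edges are now paired at every $y$.

Suppose that $2/3\leq\kappa\leq0.8+o(1)$, and that under $\pi$ each vertex in a part with $r_i>0$ is an end of the random edge with probability at most $\kappa/(\Delta-1)$. A vertex $y$ with $d(y)=t\Delta>0$ then contributes at least
\[ d(y)\min\{1-\kappa,\ 0.43/t-0.8(1-t)-o(1)\}=(1-\kappa)d(y) \]
to $\Lambda$, because $0.43/t+0.8t>1.17$. Each chord contributes $1$. Hence $\Lambda\geq(1-\kappa)I$.

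For $r\geq5$ we keep the earlier $\pi$, which has $\kappa=4(\Delta-1)/(5\Delta-r)$. If $r\geq7$, then $\Lambda\geq(0.7-o(1))\Delta$. If $r=5$, then $\Lambda\geq I/5=\Delta/2-2h/5$. Both bounds imply (\ref{eq:odd}).

Finally let $r=3$. If $r_i=r_{i+1}=0$ for some $i$, take $\pi=\pi_i$. Otherwise we may assume that $(r_0,\ldots,r_4)=(1,1,0,1,0)$. Then $n_0=n_1=(\Delta-1)/2$ and $n_3=(\Delta+1)/2$, and we take $\pi=(\pi_1+\pi_2+\pi_4)/3$. In both cases $\kappa=2/3$ is permitted. So $\Lambda\geq I/3=\Delta/2-2h/3$, and (\ref{eq:odd}) holds.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Suppose that a $\Delta$-regular graph $G$ cannot be coloured from some lists of size $k=f(\Delta)$. Let $F$ be a minimal set of edges that cannot be coloured, with conflicts taken in $G$, and let $H$ be the conflict graph on $F$. By minimality, every degree in $H$ is at least $k$. By (\ref{eq:Ne}),
\[ s(e)=2k-d_H(e)\geq(1-2/\Delta)\big(\tfrac52\Delta^2-N_e\big)\geq k/3 . \]
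Lemma~\ref{lem:choose} with $\varepsilon=\delta/2$ gives an $\varepsilon k$-near-clique $S\subseteq F$ with $\sum_{e\in S}1/s(e)>1-\varepsilon$. Thus $Q(S)\geq1-\delta$, and Lemma~\ref{lem:find} gives a pentagon $(w_0,\ldots,w_4)$.

Delete from its parts the $O(\sqrt\delta\Delta)$ vertices that lie in more than $\sqrt\delta\Delta$ missing pairs. No $w_i$ is deleted. Let $V_0,\ldots,V_4$ be the remaining parts, with union $V$, and let $G^*$ be obtained from $G$ by adding the remaining missing pairs as edges. Then $G^*$ has maximum degree at most $D^*=(1+\sqrt\delta)\Delta$, and $V$ is a blow-up in $G^*$ with $|V|>2.47D^*+\Delta/500$.

Consider any blow-up $U$ in $G^*$ that meets $V$ and has more than $2.47D^*$ vertices. Each vertex of $U$ has fewer than $0.06D^*$ neighbours outside $U$. So if $U$ meets $V_i$, it contains all but $0.06D^*$ vertices of $V_{i-1}\cup V_{i+1}$. Repeating this around the cycle gives $|V\setminus U|\leq0.15D^*$. Also, $w_0$ and $w_1$ together have fewer than $0.06D^*$ neighbours outside $V$. Hence at most $0.21(D^*)^2$ edges conflict with $w_0w_1$ and avoid $U$. At least $0.48\Delta^2$ edges of $S$ conflict with $w_0w_1$, so some edge of $F$ meets $U$.

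Let $U$ be a largest blow-up in $G^*$ that meets $V$. It contains most of $V$ and is therefore maximal. If its inner edges include a matching of at least $\Delta/1000$ added edges, we are in case (b) of Lemma~\ref{lem:extend}. If not, delete the ends of a maximal matching of added inner edges. This leaves a blow-up in $G$ that meets $V$ and has more than $2.47D^*$ vertices. Replace $U$ by a largest blow-up in $G$ that meets $V$. This is maximal in $G$ for the same reason, and we are in case (a).

In either case, the edges of $F$ that avoid $U$ form a proper subset of $F$, so they can be coloured. Lemma~\ref{lem:extend} extends their colouring to all of $F$. This contradiction proves Theorem~\ref{thm:main}.

\step{Tightness}
Take the blow-up with no further edges whose parts have sizes $n_0=n_1=n_4=\lfloor\Delta/2\rfloor$ and $n_2=n_3=\lceil\Delta/2\rceil$. This is the example of Erd\H os and Ne\v set\v ril. It has maximum degree $\Delta$ and $f(\Delta)$ pairwise conflicting edges. So identical lists of size $f(\Delta)-1$ do not suffice.

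\section{Conclusion}

Theorem~\ref{thm:main} says nothing about small degrees, and we have not computed $\Delta_0$. Lemma~\ref{lem:find}, however, can be used at every degree after blowing up the graph. We combine it with the following result.

\begin{theorem}[Liu, Wang and Shao~{\cite[Theorem 1]{LWS}}]\label{thm:LWS}
Let $q\geq6$ be an integer and let $H$ have maximum degree at most $3q-6$. Suppose that $\sum_{v\in K}1/(3q-d_H(v))\leq20/11$ for every clique $K$ whose vertices all have degree at least $2q$. Then $\chi(H)\leq2q$.
\end{theorem}

\begin{corollary}
Every graph $G$ with maximum degree $\Delta\geq5$ satisfies
\[ \chi'_s(G)\leq2\Big\lceil\frac{91\Delta^2-36\Delta-22}{120}\Big\rceil<1.52\Delta^2 . \]
\end{corollary}
\begin{proof}
We may assume that $G$ is regular. Let $2q$ be the stated bound and let $H$ be the conflict graph of $G$. By (\ref{eq:Ne}), $H$ has maximum degree at most $3q-6$, and $3q-d_H(e)\geq\frac{11}{20}(\frac52\Delta^2-N_e)$ for every edge $e$. Suppose that $\chi(H)>2q$. Then Theorem~\ref{thm:LWS} gives a set $S$ of pairwise conflicting edges with $Q(S)>1$, each having $N_e\geq2q+1>1.39\Delta^2$.

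Replace every vertex of $G$ by an independent set of $a$ vertices and every edge by a complete bipartite graph, and replace $S$ by the set of all copies of its edges. This multiplies $\Delta$ by $a$ and each $N_e$ by $a^2$. It preserves $Q(S)$, and the edges of $S$ still pairwise conflict. So we may take $\Delta$ large enough for Lemma~\ref{lem:find}. That lemma gives a blow-up of size more than $2.47\Delta$ with an inner edge $e\in S$. The set $V_e$ contains four of its parts, so $N_e\leq2\Delta^2-3(0.47\Delta)^2<1.34\Delta^2$ by (\ref{eq:Ne}). This is a contradiction.
\end{proof}

For ordinary colouring the conjecture remains open when $5\leq\Delta\leq1274$. The proof of Lemma~\ref{lem:choose} conditions on whole colour classes, which have no counterpart in correspondence colouring. This leaves the following problem.

\medskip
\noindent\textbf{Question. }
Does the conflict graph of every graph of maximum degree $\Delta$ have correspondence chromatic number at most $(\frac54+o(1))\Delta^2$?

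\appendix
\section{Proofs of Propositions}

\noindent\textbf{Proof of Proposition~\ref{pro:container}: }
Fix an order on $Y$. Given $T$ and $a$, let $T'$ consist of the vertices of $T$ with at most $a$ non-neighbours in $T$. Then $|T\setminus T'|\leq2b/a$. Start with $A=Y$. While $A$ is not an $\varepsilon k$-near-clique, take its first vertex $y$ with more than $\varepsilon k$ non-neighbours in $A$. If $y\notin T'$, delete $y$ from $A$. If $y\in T'$, record $y$ and delete it together with its non-neighbours.

At most $2/\varepsilon$ vertices are recorded, and the set of recorded vertices determines the final set $A$. So at most $(2k+1)^{2/\varepsilon}$ final sets can occur, and we take these as the family. Vertices of $T'$ are deleted only when a vertex is recorded, and at most $a+1$ are deleted each time.\hfill\qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{pro:five}: }
Put $z_i=n_i-D/2$. Expanding $\sum(z_i+D/2)(z_{i+1}+D/2)$ gives the first identity. The second follows from $\sum n_ir_i=Dn-2\sum n_in_{i+1}$.

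Since $z_{i-1}+z_{i+1}\leq0$, the indices with $z_i>0$ are pairwise consecutive. If there are two, call them $2$ and $3$. If there is one, call it $0$. In all cases $z_1\leq0$, $z_4\leq0$ and $z_2z_3\geq0$, so
\[ h=z_1(z_0+z_2)+z_4(z_0+z_3)+z_2z_3\geq0 . \]
Finally, $n_i=n-(n_{i+1}+n_{i+3})-(n_{i+2}+n_{i+4})\geq n-2D$ and $n_i\leq D-n_{i+2}$. Together with $r=5D-2n$, these give the last assertion.\hfill\qed

\end{document}
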